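\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{conjecture}[lemma]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Random Sampling Is a Nearly Optimal Approximation\\ for Thorup-Zwick Distance Oracles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Thorup-Zwick distance oracle of stretch $2k-1$ is determined by a chain of $k$ subsets of an $n$-point metric space. A random chain gives size $O(kn^{1+1/k})$, and hence an $O(kn^{1/k})$-approximation to the smallest such oracle for the given metric. Dinitz and Zhang showed that for $k=2$ the best approximation ratio is $\Theta(\log n)$, and asked whether a logarithmic ratio is possible for larger $k$.

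We show that it is not. For every fixed $k\ge3$, the problem is $\mathbf{NP}$-hard to approximate within $n^{1/(\log\log n)^{O(1)}}$. For $(\log\log n)^{O(1)}\le k\le\log n/(4\log\log n)$, it is $\mathbf{NP}$-hard to distinguish metrics that have an oracle of size $24n$ from metrics that need size $n^{1+1/k}/k^3$, so random sampling is optimal up to a factor polynomial in $k$. Under the Sliding Scale Conjecture, the best ratio is $\Theta(n^{1/k})$ for every sufficiently large constant $k$. We also show that the integrality gap of the basic LP is $\Theta(n^{1/k})$ for every fixed $k\ge3$, and that the $\Omega(\log n)$ lower bound for $k=2$ needs only $\mathbf{P}\ne\mathbf{NP}$.
\end{abstract}

\section{Introduction}\label{sec:intro}

An approximate distance oracle for a finite metric space $(V,d)$ stores a summary of the metric from which any distance can be estimated quickly. It has \emph{stretch} $t$ if every estimate lies between the true distance and $t$ times the true distance. The standard construction is that of Thorup and Zwick~\cite{TZ05}, which has stretch $2k-1$, query time $O(k)$ and size $O(kn^{1+1/k})$, where $n=|V|$. Later work has sharpened these worst-case bounds~\cite{Chechik15} and proved worst-case lower bounds for broad classes of oracles~\cite{KR26}.

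A particular metric may have a much smaller oracle than the worst case suggests. The Thorup-Zwick construction samples a chain of subsets of $V$ without looking at the distances, but its query algorithm is correct for every chain. Dinitz and Zhang~\cite{DZ17} therefore proposed to search for the chain that gives the smallest oracle, which they called the \emph{$TZ_k$-optimization problem}. For $k=2$ they gave an $O(\log n)$-approximation, and a matching lower bound assuming $\mathbf{NP}\not\subseteq\mathbf{DTIME}(n^{O(\log\log n)})$. For $k\ge3$ they showed that the basic LP relaxation has integrality gap $\Omega(n^{1/k-1/2^{k-1}})$. Their main open question was whether these higher stretch oracles can be optimized, perhaps to within a logarithmic factor by a stronger relaxation. We know of no later progress on it. For $k\ge3$ the best known algorithm has remained random sampling, whose ratio is $O(kn^{1/k})$ simply because every oracle has size at least $n$.

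In this paper we answer the question negatively. For every fixed $k\ge3$, the problem is $\mathbf{NP}$-hard to approximate within an almost polynomial factor. Once $k$ exceeds a fixed power of $\log\log n$ we determine the approximability up to a factor polynomial in $k$: even if the metric has an oracle of linear size, it is $\mathbf{NP}$-hard to find one much smaller than the worst-case bound. For large constant $k$ the same reduction is tight up to a constant factor, but there we need the Sliding Scale Conjecture. Assuming Gap-ETH instead, we get the same gap against algorithms running in time $n^{o(k/\log^2k)}$.

\paragraph{Relationship to Spanners and Covering Problems.}
Graph spanners show a similar jump in difficulty. The sparsest $2$-spanner has an $O(\log n)$-approximation~\cite{KP94}, while for stretch $t\ge3$ there is a $2^{(\log^{1-\varepsilon}n)/t}$ lower bound under randomized quasi-polynomial reductions~\cite{DKR16}.

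Technically, the closest earlier work is on Red-Blue Set Cover~\cite{CDKM00} and Minimum Monotone Satisfying Assignment (MMSA)~\cite{ABMP01,DS04,CMV23}. From the hardness proof of Dinur and Safra~\cite{DS04} we take the idea of making a solution choose an accepted assignment for each constraint of a PCP, and charging it for using many values of one variable. The PCP of Dinur, Harsha and Kindler~\cite{DHK15}, which we start from, was used in this way by Hirahara~\cite{Hirahara22}. Reductions of this kind normally lose an unspecified constant in the exponent, because the instance is polynomially larger than the gap. Our main contribution is a way to absorb this blowup into the levels of the oracle, so that the exponent is exactly $1/k$.

\section{Definitions and Preliminaries}\label{sec:prelim}

Logarithms are base $2$, and $[m]=\{1,\dots,m\}$. Balls are closed, and $B_u(v)=\{w\in V\mid d(u,w)\le d(u,v)\}$.

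\subsection{Thorup-Zwick Distance Oracle}

For a chain $V=A_0\supseteq A_1\supseteq\dots\supseteq A_k=\varnothing$, a point $u$ and $i\in[k]$, let
\[R_{iu}=\{v\in A_{i-1}\mid d(u,v)<d(u,A_i)\},\]
where $d(u,\varnothing)=\infty$. We say that $u$ \emph{stores} the points of $\bigcup_iR_{iu}$.

\begin{definition}[\cite{DZ17}]
The \emph{$TZ_k$-optimization problem} is to find, given $(V,d)$, a chain that minimizes the cost $\sum_{u\in V}\sum_{i=1}^k|R_{iu}|$. We write $\OPT_k$ for the minimum.
\end{definition}

As in~\cite{DZ17}, the cost leaves out the $(k-1)n$ pivots. Counting them would change our gaps by a factor of at most $k$.

We will describe a chain by its \emph{level function} $\ell:V\to\{0,\dots,k-1\}$, where $\ell(v)=\max\{i\mid v\in A_i\}$. For a nonempty set $S$, let $\tp(S)=\max_{v\in S}\ell(v)$. The points of $S$ that attain this maximum are its \emph{leaders}, and $\mu(S)$ is their number.

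\begin{lemma}\label{lem:leaders}
The points stored by $u$ are exactly the leaders of the balls centered at $u$. The cost of the chain is the number of ordered pairs $(u,v)$ such that $u$ stores $v$.
\end{lemma}
\begin{proof}
We have $v\in R_{iu}$ if and only if $\ell(v)\ge i-1\ge\tp(B_u(v))$. Since $v\in B_u(v)$, this says that $v$ is a leader of $B_u(v)$ and $i=\ell(v)+1$. In particular the sets $R_{1u},\dots,R_{ku}$ are disjoint. Any ball centered at $u$ that contains $v$ also contains $B_u(v)$, so if $v$ is a leader of that ball then it is a leader of $B_u(v)$.
\end{proof}

The problem is thus a quantitative version of \emph{unique-maximum} (or \emph{linearly ordered}) hypergraph coloring~\cite{CKP13,NZ22}, which asks that every hyperedge have exactly one leader.

\subsection{Constraint Satisfaction Problems}

\begin{definition}
An \emph{$r$-CSP} $\Gamma$ consists of variables, an alphabet $\Sigma$, and a multiset of $m$ constraints. Each constraint involves $r$ distinct variables and is given by a nonempty list of the assignments to them that it accepts. The value $\val(\Gamma)$ is the largest fraction of constraints that one assignment satisfies. We say that $\Gamma$ has \emph{size at most $N$} if $2rm\le N$, $|\Sigma|^2\le N$, and each constraint accepts at most $N$ assignments.
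\end{definition}

We always assume that $r$, $m$ and $|\Sigma|$ are powers of two. This can be arranged by adding dummy variables that must take a fixed value, duplicating some constraints once, and adding unused symbols. Doing so preserves satisfiability and at most doubles the value.

Our unconditional results rest on the following PCP theorem.

\begin{theorem}[{\cite[Theorem 5.1]{DHK15}}]\label{thm:dhk}
There is a constant $c_0>0$ such that, given $N$ in unary and an $r$-CSP $\Gamma$ of size at most $N$ with $r\le\log\log N$, it is $\mathbf{NP}$-hard to distinguish $\val(\Gamma)=1$ from $\val(\Gamma)\le N^{-1/(\log\log N)^{c_0}}$.
\end{theorem}

The theorem is stated in~\cite{DHK15} for a projective verifier with $O(\log\log N/\log\log\log N)$ provers, $O(\log N)$ random bits and answers of $O(\log N)$ bits. Each random string gives one constraint. Projectivity means that in an accepted assignment the first prover's answer determines the others, so each constraint accepts polynomially many assignments.

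Our conditional results use one of two standard conjectures.

\begin{conjecture}[Sliding Scale Conjecture~\cite{BGLR93}, at polynomially small error]\label{conj:ssc}
There are constants $r$ and $\gamma\in(0,1]$ such that, for $r$-CSPs of size at most $N$, it is $\mathbf{NP}$-hard to distinguish value $1$ from value at most $N^{-\gamma}$.
\end{conjecture}

\begin{conjecture}[Gap-ETH~\cite{Dinur16,MR17}]
There is a constant $\varepsilon>0$ such that, for 3CNF formulas with $\nu$ variables and $O(\nu)$ clauses, no $O(2^{\varepsilon\nu})$-time algorithm distinguishes satisfiable formulas from those in which every assignment violates at least an $\varepsilon$ fraction of the clauses.
\end{conjecture}

\subsection{Our Results and Techniques}

Section~\ref{sec:tz2} is a warm-up on stretch $3$. A short reduction from Set Cover gives the lower bound of~\cite{DZ17} under a weaker assumption.

\begin{theorem}\label{thm:tz2}
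The $TZ_2$-optimization problem is $\mathbf{NP}$-hard to approximate within $\Omega(\log n)$.
\end{theorem}

In Section~\ref{sec:tzk} we turn to larger stretch. Our basic tool is that in a cheap solution the top level must drop at each step of a rapidly shrinking random sequence of balls. This already determines the integrality gap of the basic LP, improving the $\Omega(n^{1/k-1/2^{k-1}})$ bound of~\cite{DZ17}.

\begin{theorem}\label{thm:gap}
Let $k\ge3$ and $n=\beta^k$ for an integer $\beta\ge2$. The integrality gap of the basic LP for $TZ_k$-optimization on $n$ points is between $n^{1/k}/3$ and $kn^{1/k}$.
\end{theorem}

Our main result applies to all polynomial-time algorithms.

\begin{theorem}\label{thm:main}
There is a constant $c$ such that the following holds for $\kappa=(\log\log n)^c$ and every polynomial-time computable $k=k(n)$.
\begin{enumerate}
\item[(a)] If $3\le k\le\kappa$, and in particular for every fixed $k\ge3$, the $TZ_k$-optimization problem is $\mathbf{NP}$-hard to approximate within $n^{1/(2\kappa)}$.
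\item[(b)] If $\kappa\le k\le\log n/(4\log\log n)$, it is $\mathbf{NP}$-hard to distinguish $\OPT_k\le24n$ from $\OPT_k\ge n^{1+1/k}/k^3$.
\end{enumerate}
\end{theorem}

In the range of part (b), the best ratio is therefore between $\Omega(n^{1/k}/k^3)$ and $O(kn^{1/k})$ unless $\mathbf{P}=\mathbf{NP}$. Above this range, sampling with $\min\{k,\lceil\log n\rceil\}$ levels already has a polylogarithmic ratio. For constant $k$ we obtain tight bounds conditionally.

\begin{theorem}\label{thm:ssc}
Assume the Sliding Scale Conjecture. There is a constant $k_0$ such that for every fixed $k\ge k_0$ it is $\mathbf{NP}$-hard to distinguish $\OPT_k\le24n$ from $\OPT_k\ge\Omega(n^{1+1/k}/k^2)$. For $3\le k<k_0$, the problem is $\mathbf{NP}$-hard to approximate within $\Omega(n^{1/k_0})$.
\end{theorem}

\begin{theorem}\label{thm:eth}
Assume Gap-ETH. There are constants $k_0$ and $\alpha>0$ such that, for every fixed $k\ge k_0$, no $O(n^{\alpha k/\log^2k})$-time algorithm distinguishes $\OPT_k\le24n$ from $\OPT_k\ge\alpha n^{1+1/k}/k^2$.
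\end{theorem}

The last three theorems come from one deterministic reduction. It places a CSP between two adjacent levels of the oracle, in such a way that a satisfying assignment saves one level over random sampling, and a CSP of small value saves nothing.

\section{$TZ_2$-Optimization Problem}\label{sec:tz2}

Set Cover with $p$ sets and $m$ elements is $\mathbf{NP}$-hard to approximate within $\Omega(\log(p+m))$~\cite{RS97}. We make enough copies of each set and element that leaving even one element uncovered is too expensive.

\begin{proof}[Proof of Theorem~\ref{thm:tz2}]
Let $D=(p+m+1)(p+1)+1$. The space has $D$ copies of every set and of every element, so $n=(p+m)D$. Any two set copies are at distance $1$, and a copy of an element is at distance $1$ from all copies of the sets containing it. All other distances are $2$. The cost of a solution is $n|A_1|+\sum_u|R_{1u}|$.

Given a cover with $h$ sets, put one copy of each into $A_1$. Every point is within distance $1$ of $A_1$, so $R_{1u}\subseteq\{u\}$ and the cost is at most $n(h+1)\le2nh$.

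Conversely, a solution of cost $nh'$ yields a cover with at most $h'$ sets. If $h'>p+1$, take all the sets. Otherwise $|A_1|\le h'\le p+1$, and we take the sets that have a copy in $A_1$. Suppose that some element is uncovered. At least $D-p-1$ of its copies are outside $A_1$, and each of them stores at least $D$ points at distance $1$. The cost is then at least $D(D-p-1)>n(p+1)$, a contradiction. Since $\log n=\Theta(\log(p+m))$, the theorem follows.
\end{proof}

\section{$TZ_k$-Optimization Problem}\label{sec:tzk}

\subsection{Upper Bound}

Thorup and Zwick~\cite{TZ05} keep each point of $A_{i-1}$ in $A_i$ independently with probability $n^{-1/k}$, for $i\in[k-1]$, and show that the expected cost is at most $kn^{1+1/k}$. Every point stores itself, so
\begin{equation}\label{eq:trivial}
n\le\OPT_k\le kn^{1+1/k}.
\end{equation}
Hence sampling is an $O(kn^{1/k})$-approximation. The levels of different points are independent, so by Lemma~\ref{lem:leaders} it can be derandomized using conditional expectations.

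All of our lower bounds for $k\ge3$ use the following lemma, which limits what any other level function can do.

\begin{lemma}\label{lem:descent}
Fix a level function. Let $S_0\supseteq S_1\supseteq\dots\supseteq S_m$ be nonempty random sets, generated one at a time. Suppose that, conditioned on the random choices up to and including $S_j$, each point of $S_j$ lies in $S_{j+1}$ with probability at most $p\le 1$. Let $\eta=\Pr[\tp(S_m)>\tp(S_0)-m]$.
\begin{enumerate}
\item[(a)] $\eta\le\sum_{j=0}^{m-1}\E[\min\{1,p\cdot\mu(S_j)\}]$.
\item[(b)] If the sets are balls centered at a common random point $u$, then the expected number of points outside $S_m$ that $u$ stores is at least $(1/p-1)\eta$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\tp(S_m)>\tp(S_0)-m$, then $\tp(S_{j+1})=\tp(S_j)$ for some $j$, so a leader of $S_j$ lies in $S_{j+1}$. Given the choices up to $S_j$, this has probability at most $\min\{1,p\cdot\mu(S_j)\}$. Summing over $j$ gives (a).

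For (b), $u$ stores the leaders of $S_j$ that lie outside $S_{j+1}$, and these sets are disjoint for different $j$. Their expected total size is at least $(1-p)\sum_j\E[\mu(S_j)]$, which is at least $(1-p)\eta/p$ by (a).
\end{proof}

\subsection{The LP}

The basic relaxation of~\cite{DZ17} has a variable $x_v^{(i)}$ for the event $v\in A_i$ and a variable $y_{uv}^{(i)}$ for the event $v\in R_{iu}$:
\[\begin{array}{rll}
\min&\sum_{i=1}^k\sum_{u,v\in V}y_{uv}^{(i)}\\[2pt]
\text{s.t.}&1=x_v^{(0)}\ge x_v^{(1)}\ge\dots\ge x_v^{(k)}=0&\forall v\in V\\[2pt]
&y_{uv}^{(i)}\ge\max\big\{0,\ x_v^{(i-1)}-\sum_{w\in B_u(v)}x_w^{(i)}\big\}&\forall u,v\in V,\ i\in[k].
\end{array}\]

\subsection{Integrality Gap}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Every feasible solution has $\sum_iy_{uu}^{(i)}\ge1$ for each $u$. So the LP value is at least $n$, and the upper bound follows from~\eqref{eq:trivial}.

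For the lower bound, let $V=[\beta]^k$, and let $d(u,v)$ be $k$ minus the length of the longest common prefix of $u$ and $v$. This is an ultrametric with $|B_u(v)|=\beta^{d(u,v)}$.

Fix a level function, choose $u$ uniformly, and let $S_j$ be the ball of points that share the first $j$ symbols of $u$. We always have $\tp(S_k)\ge0>\tp(S_0)-k$. By Lemma~\ref{lem:descent}(b) with $p=1/\beta$ and $\eta=1$, in expectation $u$ stores at least $\beta-1$ points besides itself. Thus $\OPT_k\ge\beta n$.

For the fractional solution set $x_v^{(i)}=\xi_i$, where $\xi_0=1$, $\xi_1=\beta^{-1}$, $\xi_i=\beta^{-i-1}$ for $2\le i\le k-1$, and $\xi_k=0$. Set $y_{uv}^{(i)}=\max\{0,\xi_{i-1}-\beta^{d(u,v)}\xi_i\}$, and fix $u$. The terms with $v=u$ sum to $1$. For $v\ne u$ and $i\notin\{2,k\}$ the term is $0$, because $\xi_{i-1}=\beta\xi_i$. For $i=2$ only the $\beta-1$ points at distance $1$ contribute, each at most $1/\beta$. For $i=k$ each point contributes $\xi_{k-1}=1/n$. The LP value is therefore at most $3n$, and the gap is at least $\beta/3$.
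\end{proof}

\subsection{Lower Bound}

Theorems~\ref{thm:main}, \ref{thm:ssc} and~\ref{thm:eth} all follow from the next statement.

\begin{theorem}\label{thm:reduction}
Let $\Gamma$ be an $r$-CSP of size at most $N$, let $k\ge3$ and $n\ge N^{12}$ be integers, and let $64r\le t\le\min\{\sqrt N,n^{1/k}\}$. In deterministic time $n^{O(1)}$ one can construct an $n$-point metric space such that
\begin{itemize}
\item if $\val(\Gamma)=1$, then $\OPT_k\le24\,n^{1+1/k}/t$;
\item if $\val(\Gamma)\le t^{-2r}$, then $\OPT_k\ge n^{1+1/k}/(15000\,k^2r^3)$.
\end{itemize}
\end{theorem}

The proof is in Appendix~\ref{app:tzk}. We outline it here for the tight case $t=n^{1/k}$. Let $\beta\approx n^{1/k}$, and write $k=a+b+2$.

We arrange the variables as the leaves of a $\beta$-ary tree of depth $a$, and the accepted assignments of each constraint as the leaves of a $\beta$-ary tree of depth $b$. Each subtree gives a set, which we will turn into a ball. By Lemma~\ref{lem:descent}, a cheap solution uses up $a$ of its $k-1$ drops in level on the first tree and $b$ of them on the second. One drop is left to get from the variables to the constraints, although the constraints are about $\beta^2$ times as numerous. A satisfying assignment achieves this. We add \emph{test sets}, built from pairwise independent hashing, to show that any other way of achieving it gives a list of fewer than $\beta$ values per variable that satisfies most constraints. The size of the CSP affects only $a$ and $b$, which is why the exponent is not lost.

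Two further steps are needed. First, to have only about $\beta^k$ points, each variable may occur in only about $\beta^2$ constraints, while the CSP must remain sound against lists of size nearly $\beta$. Ramanujan graphs provide exactly this quadratic relation. Second, when we make a set into a ball by adding a center, the center can avoid paying by raising its own level. We prevent this with a tree of \emph{guards}, who pay heavily unless most centers have level $0$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\Gamma$ from Theorem~\ref{thm:dhk}, with $N$ sufficiently large. Let $c=c_0+4$, $n=N^{12}$ and $t=\min\{n^{1/k},n^{1/\kappa}\}$. Then $64r\le\log^4n\le t\le\sqrt N$, and
\[t^{2r}\le N^{24r/\kappa}\le N^{1/(\log\log N)^{c_0}}.\]
So Theorem~\ref{thm:reduction} applies. If $k\le\kappa$, then $t=n^{1/\kappa}$, and the ratio between its two bounds is $t/(360000k^2r^3)>n^{1/(2\kappa)}$. If $k\ge\kappa$, then $t=n^{1/k}$ and $15000r^3\le k$, which gives (b).
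\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ssc}]
Take $\Gamma$ from Conjecture~\ref{conj:ssc}, and let $k_0=\lceil24r/\gamma\rceil$, $n=N^{12}$ and $t=\min\{n^{1/k},n^{1/k_0}\}$. Then $t^{2r}\le N^\gamma$, and $64r\le t\le\sqrt N$ for large $N$. Both claims follow from Theorem~\ref{thm:reduction}.
\end{proof}

Theorem~\ref{thm:eth} is proved in Appendix~\ref{app:eth}, by applying the reduction to a birthday repetition of the given formula.

\section{Conclusion and Future Work}

Beyond stretch $3$, the smallest Thorup-Zwick oracle is hard to approximate, and for large stretch one cannot do much better than to ignore the metric and sample.

For constant $k$ our unconditional bound falls short of a polynomial factor. Closing this gap would require progress on MMSA, because $TZ_k$-optimization is a special case of MMSA for circuits of depth $O(k)$. To see this, take an input $y_{uv}$ for each ordered pair, and define gates $G_{k,v}=0$ and $G_{i-1,v}=\bigwedge_u\big(y_{uv}\vee\bigvee_{w\in B_u(v)}G_{i,w}\big)$. Then $\bigwedge_vG_{0,v}$ accepts exactly the supersets of the sets of pairs stored by chains. To our knowledge, polynomial-factor $\mathbf{NP}$-hardness is not known for MMSA at any constant depth.

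We also leave open the right exponent for small $k$, starting with $k=3$. Finally, our metrics have many equal distances, as do those of~\cite{DZ17}. It would be interesting to know what can be achieved when all distances are distinct, or for the shortest-path metrics of sparse or planar graphs.

\appendix

\section{Proofs in Section~\ref{sec:tzk} (the reduction to $TZ_k$-optimization)}\label{app:tzk}

In this appendix we prove Theorem~\ref{thm:reduction}. We make the CSP regular, turn it into a set system, and then turn the set system into a metric.

\subsection{Parameters}

Let $\beta$ be the largest power of two with $(k+2)\beta^k\le n$. Since $(k+2)^{1/k}\le2$, we have $n^{1/k}/4\le\beta\le n^{1/k}$. Since $n^{1/k}\ge64$, it follows that $\beta\ge n^{1/(2k)}\ge N^{6/k}$.

Let $\tau$ be the largest power of two that is at most $\min\{t,\beta\}$. Either $\tau=\beta$ or $\tau>t/2$, so in both cases $\tau\ge t/4\ge16r$. Set
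\[g=\frac\beta\tau,\qquad\Delta=\tau\beta,\qquad L=\frac{\tau}{16r},\qquad a=\Big\lfloor\frac{k-2}2\Big\rfloor,\qquad b=\Big\lceil\frac{k-2}2\Big\rceil.\]
Then $g$ and $L$ are positive integers, $b\ge1$, and $k=a+b+2$. When $t=n^{1/k}$ we have $\tau=\beta$ and $g=1$. We will use the bounds
\begin{equation}\label{eq:room}
g\beta^a\ge N\qquad\text{and}\qquad\beta^b\ge N.
\end{equation}
For $k\ge4$ they hold because $b\ge a\ge k/6$. For $k=3$ they hold because $\beta\ge N^2$ and $\tau\le\sqrt N$.

Finally, let $q=|\Sigma|$. As $\tau\le\sqrt N$, by adding unused symbols we may assume that $\tau\le q\le\sqrt N$.

\subsection{Regular Constraint Satisfaction Problem}

Suppose that every variable of a CSP is given a list of values, possibly empty. A constraint is \emph{list-satisfied} if it accepts an assignment in which each variable takes a value from its list.

Replacing a variable by an expander is a technique of Papadimitriou and Yannakakis~\cite{PY91}, and low-error versions appear in~\cite{MoR10,HM23}. We need the optimal dependence on the degree, so we use Ramanujan graphs.

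\begin{theorem}[\cite{MSS15,Cohen16}]\label{thm:ramanujan}
For all $D\ge1$ and $\Delta\ge3$, one can construct in deterministic time polynomial in $D$ and $\Delta$ a $\Delta$-regular bipartite multigraph with $D$ vertices on each side whose nontrivial eigenvalues have absolute value at most $2\sqrt{\Delta-1}$.
\end{theorem}

Take a set of density $\alpha$ on the left side of such a graph and a set of density $\alpha'$ on the right. By the expander mixing lemma, the fraction of edges that join them is at most
\begin{equation}\label{eq:mixing}
\alpha\alpha'+\frac{2}{\sqrt\Delta}\sqrt{\alpha\alpha'}.
\end{equation}

\begin{lemma}\label{lem:regular}
In time $n^{O(1)}$ one can construct a $2r$-CSP $\Gamma'$ over $\Sigma$, with variables $X$ and constraints $\mathcal C$, such that:
\begin{enumerate}
\item[(a)] $|X|=g\beta^a$, every variable is in exactly $\Delta$ constraints, and every constraint accepts at most $\beta^b$ assignments. In particular $|\mathcal C|=\Delta|X|/(2r)=\beta^{a+2}/(2r)$.
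\item[(b)] If $\val(\Gamma)=1$, then $\val(\Gamma')=1$.
\item[(c)] If $\val(\Gamma)\le t^{-2r}$, then for any lists of size at most $L$, at most a quarter of the constraints of $\Gamma'$ are list-satisfied.
\end{enumerate}
\end{lemma}
\begin{proof}
By~\eqref{eq:room} we have $2rm\le g\beta^a$, and both sides are powers of two. Repeat all constraints equally often so that $2rm=g\beta^a$, and discard unused variables. For a variable $v$ that is now in $D_v$ constraints, let $G_v$ be the graph of Theorem~\ref{thm:ramanujan} with $D_v$ vertices on each side. The new variables are the vertices of these graphs, so $|X|=\sum_v2D_v=2rm$.

Next make $\Delta$ copies of each constraint. For each $v$, match the $D_v\Delta$ copies that involve $v$ bijectively with the edges of $G_v$. Each copy is now matched with $r$ edges, and it becomes a constraint on their $2r$ endpoints. This constraint accepts if the two endpoints of each edge have the same value, and the resulting $r$ values are accepted by the original constraint. The number of accepted assignments does not change, so (a) holds. For (b), give every vertex of $G_v$ the value of $v$ in a satisfying assignment.

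For (c), fix the lists and consider one graph $G_v$. Let $\alpha_\sigma$ and $\alpha'_\sigma$ be the fractions of left and right vertices whose lists contain $\sigma$. Then $\sum_\sigma\alpha_\sigma\le L$ and $\sum_\sigma\alpha'_\sigma\le L$. Call $\sigma$ \emph{popular} for $v$ if $\alpha_\sigma\ge1/\tau$. At most $L\tau\le\tau^2/16$ values are popular. Call an edge \emph{bad} if the lists of its endpoints share an unpopular value. By~\eqref{eq:mixing}, the bound $\Delta\ge\tau^2$ and Cauchy-Schwarz, the fraction of bad edges is at most
\[\sum_{\sigma\text{ unpopular}}\Big(\alpha_\sigma\alpha'_\sigma+\frac2\tau\sqrt{\alpha_\sigma\alpha'_\sigma}\Big)\le\frac L\tau+\frac{2L}\tau=\frac3{16r}.\]
The graphs have $r|\mathcal C|$ edges in total, and each edge belongs to one constraint. So at most a $3/16$ fraction of the constraints have a bad edge.

Let $f$ be the fraction of constraints that are list-satisfied and have no bad edge. For each of these, the original constraint accepts an assignment consisting of popular values. Give each variable of $\Gamma$ an independent uniformly random popular value, or an arbitrary value if it has none. In expectation this satisfies at least an $f(\tau^2/16)^{-r}\ge16f\tau^{-2r}$ fraction of the constraints of $\Gamma$. Since $\val(\Gamma)\le t^{-2r}\le\tau^{-2r}$, we get $f\le1/16$. Adding the two fractions gives (c).
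\end{proof}

\subsection{Set System}

Identify $X$ with $[\beta]^a\times[g]$, and call the first component of a variable its \emph{name}. Identify $\Sigma$ with the field $\mathbb F_q$, and fix a subset $Q$ of size $q/\tau$. For $h=(h_1,h_2)\in\mathbb F_q^2$, let $\Sigma_h=\{\sigma\mid h_1\sigma+h_2\in Q\}$. For uniformly random $h$ and distinct $\sigma,\sigma'$,
\begin{equation}\label{eq:hash}
\Pr[\sigma\in\Sigma_h]=\frac1\tau,\qquad\Pr[\sigma,\sigma'\in\Sigma_h]=\frac1{\tau^2}.
\end{equation}

The ground set $W$ has three kinds of points.
\begin{itemize}
\item An \emph{option} $(C,y)$ for each $C\in\mathcal C$ and $y\in[\beta]^b$. We label the options of $C$ by assignments that $C$ accepts, using each at least once. An option \emph{touches} the $2r$ variables of $C$, and \emph{assigns} them the values in its label.
\item A \emph{symbol} $(x,\sigma)$ for each $x\in X$ and $\sigma\in\Sigma$. It touches $x$ and assigns $\sigma$ to $x$.
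\item A \emph{filler} $(x,h)$ for each $x\in X$ and $h\in\mathbb F_q^2$. It touches $x$ and assigns nothing.
\end{itemize}
There are $\beta^k/(2r)$ options. Since $q^2\le\beta^b$, there are at most $|X|q^2\le\beta^{k-1}/\tau$ points of each other kind. Hence $|W|\le\beta^k$.

We define the following indexed families of nonempty subsets of $W$.
\begin{itemize}
\item For $0\le j\le a$, the family $\mathcal P_j$ has a set $P_\pi$ for each $\pi\in[\beta]^j$. It consists of the points that touch a variable whose name begins with $\pi$. The only set in $\mathcal P_0$ is $W$.
\item The family $\mathcal T$ has a \emph{test set} $T_{x,h}$ for each $x\in X$ and $h\in\mathbb F_q^2$. It consists of the filler $(x,h)$ and all points that assign to $x$ a value in $\Sigma_h$.
\item For $0\le j\le b-1$, the family $\mathcal O_j$ has a set $O_{C,\pi}$ for each $C\in\mathcal C$ and $\pi\in[\beta]^j$. It consists of the options $(C,y)$ such that $y$ begins with $\pi$. We write $O_C$ when $\pi$ is empty.
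\end{itemize}
These are $(a+1)+1+b=k$ families, which we also denote by $\mathcal F_1,\dots,\mathcal F_k$. The number of sets in each family is a power of two and is at most $\beta^k$, so it divides $\beta^k$.

\begin{lemma}\label{lem:setyes}
If $\val(\Gamma)=1$, there is a function $\ell:W\to\{0,\dots,k-1\}$ with $\tp(W)=k-1$ such that every set in every family has at most $g$ leaders.
\end{lemma}
\begin{proof}
Let $\sigma^*$ satisfy $\Gamma'$. For each $C$, choose an option $(C,y_C)$ whose label agrees with $\sigma^*$. We define the levels as follows.
\begin{itemize}
\item The level of an option $(C,y)$ is the length of the longest common suffix of $y$ and $y_C$. It is $b$ if $y=y_C$, and less than $b$ otherwise.
\item Every filler has level $b$.
\item The level of the symbol $(x,\sigma^*(x))$ is $b+1$ plus the number of trailing $1$s in the name of $x$. All other symbols have level $0$.
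\end{itemize}
The largest level is $b+1+a=k-1$.

Let $\pi$ have length $j$. The leaders of $P_\pi$ are the symbols $(x,\sigma^*(x))$ of the $g$ variables with name $\pi1^{a-j}$. The only leader of $O_{C,\pi}$ is the option whose last $b-j$ coordinates agree with $y_C$.

Now consider $T_{x,h}$. If $\sigma^*(x)\in\Sigma_h$, then $(x,\sigma^*(x))$ is its only point of level above $b$. Otherwise it contains neither this symbol nor any option $(C,y_C)$, and its filler is its only point of level at least $b$.
\end{proof}

For soundness we count leaders only up to $\beta$ per set, so that we can later afford to lose a small fraction of the sets. Given a level function, let $\phi(S)=\min\{1,\mu(S)/\beta\}$. Let $\phi(\mathcal F)$ be the average of $\phi(S)$ over the sets of a family $\mathcal F$, and let $\Phi=\sum_{i=1}^k\phi(\mathcal F_i)$.

\begin{lemma}\label{lem:setno}
If $\val(\Gamma)\le t^{-2r}$, then every $\ell:W\to\{0,\dots,k-1\}$ has $\Phi\ge1/(400r^3)$.
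\end{lemma}
\begin{proof}
We construct lists of size at most $L$ that list-satisfy all but an $O(r^3\Phi)$ fraction of $\mathcal C$.

\medskip\noindent\textbf{Step 1: most constraints have a high option.}
Call $C$ \emph{high} if $\tp(O_C)\ge b$, and in that case fix a leader $o_C$ of $O_C$. Choose $C$ and $y\in[\beta]^b$ uniformly. For $0\le j\le b$, let $S_j$ be the set of options of $C$ that agree with $y$ in the first $j$ coordinates. If $C$ is not high, then $\tp(S_b)\ge0>\tp(S_0)-b$. By Lemma~\ref{lem:descent}(a) with $p=1/\beta$, the fraction of constraints that are not high is at most $\sum_j\phi(\mathcal O_j)\le\Phi$.

\medskip\noindent\textbf{Step 2: most test sets are live.}
Call a test set $T$ \emph{live} if $\tp(T)\le b$ and $\mu(T)<\beta$, and \emph{dead} otherwise. Choose $x$ and $h$ uniformly. For $0\le j\le a$, let $S_j=P_\pi$ where $\pi$ is the length-$j$ prefix of the name of $x$, and let $S_{a+1}=T_{x,h}$. These sets are nested.

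A point touches at most $2r$ variables. So for $j<a$, a point of $S_j$ lies in $S_{j+1}$ with conditional probability at most $2r/\beta$. The same bound holds for $j=a$. Indeed, given the name of $x$, a point touches $x$ with probability at most $2r/g$. If it does, it lies in $T_{x,h}$ with probability $1/\tau$, or $1/q^2\le1/\tau$ if it is a filler, and $g\tau=\beta$.

We have $\tp(S_0)-(a+1)\le b$. Lemma~\ref{lem:descent}(a) with $p=2r/\beta$ therefore gives
\[\Pr[\tp(T_{x,h})>b]\le2r\sum_{j=0}^a\phi(\mathcal P_j).\]
Also $\Pr[\mu(T_{x,h})\ge\beta]\le\phi(\mathcal T)$. So at most a $2r\Phi$ fraction of the test sets are dead.

\medskip\noindent\textbf{Step 3: most lists are short.}
Define
\[\Lambda_x=\Big\{\sigma\in\Sigma\ \Big|\ \Pr_h[\sigma\in\Sigma_h\text{ and }T_{x,h}\text{ is dead}]\ge\frac1{2\tau}\Big\},\]
and call $x$ \emph{long} if $|\Lambda_x|>L$. If $x$ is long, apply inclusion-exclusion to the events in this definition for $L$ values of $\Lambda_x$. By~\eqref{eq:hash} and $L\le\tau/2$,
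\[\Pr_h[T_{x,h}\text{ is dead}]\ge\frac L{2\tau}-\frac{L^2}{2\tau^2}\ge\frac L{4\tau}=\frac1{64r}.\]
By Step 2, at most a $128r^2\Phi$ fraction of the variables are long. Since $\Gamma'$ is regular and has arity $2r$, at most a $256r^3\Phi$ fraction of the constraints contain a long variable.

\medskip\noindent\textbf{Step 4: most high options agree with the lists.}
Call $(C,x)$ a \emph{conflict} if $C$ is high, $x$ is a variable of $C$, and $o_C$ assigns to $x$ a value outside $\Lambda_x$. For a conflict, \eqref{eq:hash} and the definition of $\Lambda_x$ show that with probability more than $1/(2\tau)$ over $h$, the set $T_{x,h}$ is live and contains $o_C$. When this happens $\tp(T_{x,h})\le b\le\ell(o_C)$, so $o_C$ is a leader of $T_{x,h}$.

The options $o_C$ are distinct, and a live set $T$ has exactly $\beta\phi(T)$ leaders. So the number of conflicts involving $x$ is at most $2\tau\beta\cdot\E_h[\phi(T_{x,h})]$. Summing over $x$, the total number of conflicts is at most
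\[2\Delta|X|\,\phi(\mathcal T)=4r|\mathcal C|\,\phi(\mathcal T)\le4r\Phi|\mathcal C|.\]

\medskip
To finish, give each long variable the empty list and each other variable $x$ the list $\Lambda_x$. If $C$ is high and has no long variable and no conflict, then the label of $o_C$ list-satisfies it. Lemma~\ref{lem:regular}(c) now gives $1-(1+256r^3+4r)\Phi\le1/4$. Hence $\Phi\ge3/(4\cdot261r^3)\ge1/(400r^3)$.
\end{proof}

\subsection{Reduction}

Let $M=\lfloor(n-|W|)/((k+1)\beta^k)\rfloor$, which is at least $1$ by the choice of $\beta$. Let $Z=[M\beta^2]\times[\beta]^{k-2}$, a set of $M\beta^k$ strings of length $k-1$. The space $V$ consists of $W$ and the following points.
\begin{itemize}
\item A \emph{guard} $z$ for each $z\in Z$, with \emph{address} $z$.
\item A \emph{center} $u=(z,i)$ for each $z\in Z$ and $i\in[k]$, also with address $z$. It is given a set $S(u)\in\mathcal F_i$. For each $i$ we use all sets of $\mathcal F_i$ equally often, which is possible because $|\mathcal F_i|$ divides $|Z|$.
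\item Enough \emph{spare} points to bring the total to $n$. There are fewer than $(k+1)\beta^k$ of them.
\end{itemize}
Counting the points gives
\begin{equation}\label{eq:count}
k|Z|\le n\le(2k+3)|Z|\le3k|Z|.
\end{equation}

The distance between two distinct points is
\[\begin{cases}
1,&\text{if both are in $W$, or one is a center $u$ and the other is in $S(u)$,}\\
5/4,&\text{if one is a center $u$ and the other is in $W\setminus S(u)$,}\\
2-\frac j{2k},&\text{if one is a guard and the other is a guard or a center,}\\
2,&\text{otherwise,}
\end{cases}\]
where $j\in\{0,\dots,k-1\}$ is the length of the longest common prefix of the two addresses. All distances are in $[1,2]$, so this is a metric. It can be constructed in time $n^{O(1)}$.

The balls other than singletons are as follows. Around a point of $W$ or a spare point, they all contain $W$. Around a center $u$, one is $\{u\}\cup S(u)$ and all others contain $W$. Around a guard $z$, they are
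\[V=D_0(z)\supseteq D_1(z)\supseteq\dots\supseteq D_{k-1}(z),\]
where for $j\ge1$ the set $D_j(z)$ consists of the guards and centers whose addresses share the first $j$ coordinates of $z$. In particular, $D_{k-1}(z)$ consists of $z$ and the $k$ centers with address $z$.

\subsection{Analysis}

\begin{lemma}\label{lem:yes}
If $\val(\Gamma)=1$, then $\OPT_k\le6gn$.
\end{lemma}
\begin{proof}
On $W$ use the levels of Lemma~\ref{lem:setyes}. Centers and spare points get level $0$, and the level of a guard is the number of trailing $1$s in its address. At most $g+1$ points have level $k-1$, namely the leaders of $W$ and one guard. The leaders of any ball containing $W$ are among these points.

We count stored points using Lemma~\ref{lem:leaders}. A point $u$ that is not a guard stores itself, points of level $k-1$, and, if it is a center, at most $g$ leaders of $S(u)$. This is at most $2g+2$ points.

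Now let $z$ be a guard. For $1\le j\le k-2$, the only leader of $D_j(z)$ is the guard in it whose last $k-1-j$ coordinates are all $1$. The ball $D_{k-1}(z)$ has $k+1$ points, and $D_0(z)$ has at most $g+1$ leaders. So $z$ stores at most $2k+g$ points.

By~\eqref{eq:count}, the cost is at most $(2g+2)n+2k|Z|\le(2g+4)n\le6gn$.
\end{proof}

\begin{lemma}\label{lem:no}
If $\val(\Gamma)\le t^{-2r}$, then $\OPT_k\ge\beta n/(3600k^2r^3)$.
\end{lemma}
\begin{proof}
Fix a level function on $V$, and let $\Phi$ be defined by its restriction to $W$. Call an address $z$ \emph{raised} if $\tp(D_{k-1}(z))\ge1$, and let $\rho$ be the fraction of raised addresses.

First consider the guards. Choose $z$ uniformly, one coordinate at a time. Each point of $D_j(z)$ lies in $D_{j+1}(z)$ with conditional probability at most $1/\beta$. If $z$ is raised, then $\tp(D_{k-1}(z))>0\ge\tp(D_0(z))-(k-1)$. By Lemma~\ref{lem:descent}(b), the guards pay at least $(\beta-1)\rho|Z|\ge\beta|Z|\rho/2$ in total.

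Next consider the centers. A center $u$ whose address is not raised has level $0$. So every leader of $S(u)$ is a leader of the ball $\{u\}\cup S(u)$, and $u$ stores at least $\beta\phi(S(u))$ points. For a fixed $i$, the values $\phi(S(z,i))$ are at most $1$ and their average over $z\in Z$ is $\phi(\mathcal F_i)$. Their sum over the addresses that are not raised is thus at least $|Z|(\phi(\mathcal F_i)-\rho)$. Summing over $i$, the centers pay at least $\beta|Z|(\Phi-k\rho)$.

The cost is therefore at least
\[\beta|Z|\cdot\max\Big\{\frac\rho2,\ \Phi-k\rho\Big\}\ge\frac{\beta|Z|\Phi}{2k+1}\ge\frac{\beta n\Phi}{9k^2},\]
where the last step uses~\eqref{eq:count}. The claim follows from Lemma~\ref{lem:setno}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Substitute $g=\beta/\tau\le4n^{1/k}/t$ in Lemma~\ref{lem:yes}, and $\beta\ge n^{1/k}/4$ in Lemma~\ref{lem:no}.
\end{proof}

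\section{Proofs in Section~\ref{sec:tzk} (lower bound under Gap-ETH)}\label{app:eth}

In the \emph{$l$-birthday repetition} of a two-prover game, the two provers receive independent uniformly random sets of $l$ of their questions, and answer all of them. They win if their answers pass every test of the original game between the two sets. This preserves value $1$. We use the following case of the birthday repetition theorem.

\begin{theorem}[\cite{MR17}]\label{thm:birthday}
Consider a two-prover game with constant-size alphabets and $\Theta(\nu)$ questions per prover, whose question pair is a uniformly random edge of a biregular graph of constant degree. If its value is at most $1-\varepsilon$ for a constant $\varepsilon>0$, then its $l$-birthday repetition has value at most $2\cdot2^{-\Omega(l^2/\nu)}$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:eth}]
The reductions of~\cite{PY91,Feige98} have linear size and preserve a constant gap. So, after decreasing $\varepsilon$, we may assume in Gap-ETH that every clause has exactly three variables and every variable is in exactly five clauses. The clause-variable game of such a formula is biregular. Its value is $1$ in the satisfiable case and at most $1-\varepsilon/3$ in the other.

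Let $\theta=K(\log k)/k$ for a large constant $K$, and take $k_0\ge24$ large enough that $\theta\le1/2$ for all $k\ge k_0$. Below, implied constants do not depend on $k$ or $K$, and $\nu$ is sufficiently large. The $\lceil\theta\nu\rceil$-birthday repetition is a $2$-CSP $\Gamma$ with $2^{O(\theta\log(1/\theta)\nu)}$ constraints and an alphabet of size $2^{O(\theta\nu)}$. If one of its constraints accepts nothing, the formula is unsatisfiable and we are done. Otherwise, since $1/\theta\le k$, it has size at most $N=2^{\Theta(\theta\nu\log k)}$.

Set $n=N^{12}$ and $t=n^{1/k}$, so that $128\le t\le\sqrt N$. Then
\[t^4=N^{48/k}=2^{O(\theta\nu(\log k)/k)}=2^{O(\theta^2\nu/K)}.\]
In the unsatisfiable case, Theorem~\ref{thm:birthday} gives $\val(\Gamma)\le2^{-\Omega(\theta^2\nu)}$. Fix $K$ large enough that this is at most $t^{-4}$. Theorem~\ref{thm:reduction} with $r=2$ then produces a metric that has $\OPT_k\le24n$ in the satisfiable case, and $\OPT_k\ge n^{1+1/k}/(120000k^2)$ in the other.

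We have $n=2^{O(K\nu\log^2k/k)}$. For $k_0$ large enough and $\alpha\le1/120000$ small enough, the reduction followed by an $O(n^{\alpha k/\log^2k})$-time algorithm would run in time $O(2^{\varepsilon\nu})$, contradicting Gap-ETH.
\end{proof}

\end{document}
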